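\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\mathbf S}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\RM}{\mathcal{RM}_{\cO}}
\newcommand{\Nsep}{N_{\rm sep}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

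\begin{document}

\title{The boundary of the real multiplication locus\\ beyond genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

In genus two and three, the locus $\RM$ of curves whose Jacobians have real multiplication by an order $\cO$ is essentially a union of Hilbert modular varieties. From genus four on, one must intersect these varieties with the Schottky locus. In this paper, we study the closure of $\RM$, and of the locus of eigenforms over it, in the Deligne-Mumford compactification.

Bainbridge and M\"oller \cite{BM1} found two explicit conditions which every stable curve in the boundary satisfies: a convexity condition on the residues of an eigenform, and a system of cross-ratio equations. They proved that these conditions are sufficient in genus three, and left higher genus open. (Genus two was treated in \cite{Bai}.) We show that the conditions are sufficient in genus four and in no higher genus. We then prove a corrected criterion, which is necessary and sufficient in every genus.

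\paragraph{Boundary of the eigenform locus.}

Let $\cO$ be an order in a totally real field $F$ of degree $g$. As in \cite[\S5]{BM1}, we allow curves of compact type in $\RM$. A cusp is given by a lattice $\cI\subset F$ and an extension class $T$. It determines a lift $R$ of $\RM$ to the space $\Mbar_g(\cI)$ of stable curves with a Lagrangian marking by $\cI$. Let $R^\circ\subset R$ be the set of nonsingular curves. We write $\partial R$ and $\partial R^\circ$ for the sets of curves of geometric genus zero in the closures of $R$ and $R^\circ$.

The marking assigns weights in $\cI$ to the nodes of such a curve $X$. For a real embedding $\iota$ of $F$, let $p_\iota(X)$ be the stable form whose residues are the images of the weights under $\iota$. A stable form which is not of compact type is a limit of $\iota$-eigenforms exactly when it is a multiple of $p_\iota(X)$ with $X\in\partial R$ for some cusp \cite[\S5]{BM1}. So it is enough to describe $\partial R$.

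Let
\[
  \cB=\bigcup_{\cS\text{ admissible}}\cS(T)
\]
be the set of weighted curves satisfying the two conditions of Bainbridge and M\"oller, which we recall in \S\ref{sec:periods}. Their Theorem~5.2 states that $\partial R\subset\cB$, and their Theorem~8.1 states that equality holds for $g=3$.

\begin{theorem}\label{thm:main}
  Let $g\geq2$. The equality $\partial R=\cB$ holds for every cusp of every order in every totally real field of degree $g$ if and only if $g\leq4$. The same is true if one considers only rings of integers.
\end{theorem}

\paragraph{Genus four.}

In genus four, $R^\circ$ need not be dense in $R$, so there are two boundaries to compute. Let $\cB^\circ\subset\cB$ be the set of curves without separating nodes.

\begin{theorem}\label{thm:four}
  For every cusp of every order in a totally real quartic field,
  \[
    \partial R=\cB\qquad\text{and}\qquad\partial R^\circ=\overline{\cB^\circ}.
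  \]
\end{theorem}

The closest earlier result is in \cite{BM2}, where it is shown that $\dim\cB^\circ\leq2$ in genus four. That bound is used there to prove that no Hilbert modular fourfold lies generically in the Schottky locus, and it is an essential input to our proof.

\paragraph{Higher genus.}

From genus five on, sufficiency fails in every field. The counterexamples have no separating nodes, so they apply to $R$ and $R^\circ$ alike.

\begin{theorem}\label{thm:fail}
  Let $F$ be a totally real field of degree $g\geq5$. There are a lattice $\cI\subset F$ and a two-dimensional admissible $\cI$-weighted stratum $\cS$ without separating nodes such that $\cS(0)=\cS$, but no form $p_\iota(X)$ with $X\in\cS$ is a limit of eigenforms for any order in $F$.

  For infinitely many fields of each degree $g\geq5$, one can take $\cI$ to be a fractional ideal of the ring of integers.
\end{theorem}

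Theorem~\ref{thm:main} follows from these two theorems and the known cases $g\leq3$.

\paragraph{A criterion in every genus.}

Admissibility of a stratum means that a certain cone $D(\cS)$ of edge lengths on the dual graph is nonempty. The counterexamples show that it also matters where this cone lies. It turns out that only finitely much further information is ever needed. Here is a rough version of Theorem~\ref{thm:criterion}.

\begin{theorem}\label{thm:rough}
  For each dual graph there is a finite list of pairs $(C_\nu,Y_\nu)$, each consisting of a rational polyhedral cone and an algebraic variety, with the following property. A weighted curve with this dual graph lies in $\partial R$ if and only if, for some $\nu$, the cone $D(\cS)$ meets $C_\nu$ and the cross-ratio equations have a solution in $Y_\nu$. The list does not depend on the field, the order, or the cusp.
\end{theorem}

The list is produced by a terminating elimination on explicit power series. We have not computed it for $g\geq5$, and we make no claim about effectivity. Thus our description of the boundary is in closed form only for $g\leq4$. For large $g$, the Zilber-Pink point of view gives finiteness statements of a different kind; see the survey \cite{Bal}.

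\paragraph{Towards the proofs.}

The proof in \cite{BM1} uses periods as local coordinates, which is impossible for $g>3$. We use a dimension count instead. The set $R\cup\cB$ is locally the preimage of the closure of an algebraic torus, so it has codimension at most $\binom g2$ everywhere. In genus four this leaves no room for components inside $\cB$, except possibly at curves with separating nodes, which we treat directly.

The obstruction in higher genus comes from the first-order term in the expansion of the period matrix. A linear relation among the periods of pairs of disjoint cycles cannot hold if one plumbing parameter dominates it. This is of the same nature as Speyer's well-spacedness condition for tropical curves \cite{Spe}. To reach rings of integers we use the squarefree sieve of Bhargava, Shankar and Wang \cite{BSW}. The proof of Theorem~\ref{thm:rough} adapts the method of elimination by Weierstrass preparation of Denef and van den Dries \cite{DvdD}.

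\paragraph{Notation.}

We put $M=\cI^\vee$, the dual of $\cI$ under the trace pairing, and write $\bS(M)$ for its symmetric square. The class of $x\otimes y$ in $\bS(M)$ is $x\cdot y$, while $xy$ is the product in $F$. Statement numbers in \cite{BM1,BM2,BSW} refer to the arXiv versions.

\section{Weighted strata and period matrices}\label{sec:periods}

In this section, we recall the conditions of \cite{BM1} and expand the period matrix near a curve of geometric genus zero.

\paragraph{Weighted curves.}

Let $X$ be a stable curve of arithmetic genus $g$ and geometric genus zero, with dual graph $\Gamma$ and edge set $E$. An edge is a pair $e=\{h,\bar h\}$ of half-edges. An \emph{$\cI$-weighting} is a collection of generators $r_h$ of $\cI$, with $r_{\bar h}=-r_h$, which sum to zero at each vertex. A \emph{weighted stratum} $\cS$ consists of all weighted curves with a given weighted graph.

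Setting $x_h=\Tr(xr_h)$ identifies $M$ with $H_1(\Gamma;\Z)$. Conversely, every isomorphism of $H_1(\Gamma;\Z)$ with a lattice in $F$ comes from a weighting. We regard $x\in M\otimes\C$ also as the stable form with residues $x_h$. The primitive idempotents $\omega_1,\ldots,\omega_g$ of $M\otimes\R=F\otimes\R$ are then the forms $p_\iota(X)$.

For $a\in\bS(M)$ and $e=\{h,\bar h\}$, define $a(e)\in\Z$ by linearity from $(x\cdot y)(e)=x_hy_h$. Let
\[
  N=\{a\in\bS(M):a(e)=0\text{ for all }e\in E\}.
\]

\paragraph{The real multiplication equations.}

On a nonsingular marked curve, let $\omega_x$ be the holomorphic form with period $2\pi i\Tr(xr)$ along each $r\in\cI$. Let $\gamma_y$ be a cycle with intersection number $\Tr(yr)$ with each $r$. The rule $\Psi(x\cdot y)=\exp\int_{\gamma_y}\omega_x$ defines a homomorphism $\Psi$ from $\bS(M)$ to the nonzero meromorphic functions on $\Mbar_g(\cI)$ \cite[\S4]{BM1}.

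Let $K$ be the kernel of the map $\ev\colon\bS(M)\to F$, $x\cdot y\mapsto xy$. It is a primitive sublattice of rank $\binom g2$, and $K\otimes\C$ is spanned by the $\omega_i\cdot\omega_j$ with $i<j$. It is the integral annihilator of the space $\Lambda^1$ of \cite{BM1}; see \cite[Corollary~3.6]{BM2}. The class $T$ determines a character $\zeta\colon K\to\C^*$ of finite order. The split extension $T=0$ is a cusp for the coefficient ring of $\cI$, and has $\zeta=1$. By \cite[Proposition~5.3]{BM1} and primitivity of $K$, the locus $R$ consists of the marked curves of compact type satisfying
\begin{equation}\label{eq:RM}
  \Psi(a)=\zeta(a)\quad\text{for all }a\in K.
\end{equation}

For $\ell\in\R^E$, let $Q_\ell(x,y)=\sum_e\ell_e\,(x\cdot y)(e)$. This form is positive definite if all $\ell_e>0$. Put
\[
  D(\cS)=\Bigl\{\ell\in\R_{>0}^E:\sum_e\ell_e\,a(e)=0\text{ for all }a\in K\Bigr\}.
\]
Equivalently, $\ell\in\R_{>0}^E$ lies in $D(\cS)$ if and only if $Q_\ell(x,y)=\phi(xy)$ for some linear map $\phi\colon F\to\R$. The stratum is \emph{admissible} if $D(\cS)\neq\emptyset$. This is the dual form of the cone condition in \cite[\S5]{BM1}. Since $\phi$ annihilates $\ev(N)$, an admissible stratum has
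\begin{equation}\label{eq:rank}
  \rank\ev(N)\leq g-1.
\end{equation}
Finally, $\cS(T)\subset\cS$ is cut out by the equations \eqref{eq:RM} with $a\in K\cap N$.

\paragraph{Plumbing coordinates.}

On each component of $X$, choose a coordinate $z$ in which the points $p_h$ over the nodes are finite. Open the node $e$ by the gluing $(z-p_h)(z'-p_{\bar h})=t_e$. If three of the $p_h$ on each component are kept fixed, then the remaining $p_h$ and the $t_e$ are coordinates on an orbifold chart $U$ of $\Mbar_g(\cI)$ at $X$. Write $h'\sim h$ if $h'\neq h$ is a half-edge at the same vertex as $h$, and put
\[
  t^a=\prod_et_e^{a(e)},\qquad\kappa_h(x)=\sum_{h'\sim h}\frac{x_{h'}}{p_h-p_{h'}}.
\]
Expansions of the following kind are well known \cite{Fay,Ich,HN}. We include a proof because we will use the recursion.

\begin{prop}\label{prop:expansion}
  On $U$ we have $\Psi(a)=t^a\chi_a(p)\exp\eta_a(p,t)$, where $\chi_a$ is multiplicative in $a$, the function $\eta_a$ is holomorphic and additive in $a$, and
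  \begin{align}
    \chi_{x\cdot y}&=\prod_h\prod_{h'\sim h}(p_h-p_{h'})^{y_hx_{h'}},\notag\\
    \eta_{x\cdot y}&=-\sum_{e=\{h,\bar h\}}t_e\bigl(\kappa_h(x)\kappa_{\bar h}(y)+\kappa_{\bar h}(x)\kappa_h(y)\bigr)+O(|t|^2).\label{eq:first}
  \end{align}
  Every Taylor coefficient of $\eta_a$ in $t$ is a polynomial in the $1/(p_h-p_{h'})$ with $h'\sim h$.
\end{prop}

\begin{proof}
  On a component with small disks around the $p_h$ removed, $\omega_x$ has a multivalued primitive
  \[
    \sum_h\Bigl(x_h\log(z-p_h)+\sum_{n\geq1}b_{h,n}(z-p_h)^{-n}\Bigr),
  \]
  where $h$ runs over the half-edges at that vertex. Let $\sum_{n\geq0}c_{h,n}(z-p_h)^n$ be the Taylor series at $p_h$ of the sum of the terms indexed by $h'\sim h$. Comparing Laurent series across the annulus at $e$ gives
  \begin{equation}\label{eq:rec}
    b_{h,n}=t_e^{\,n}\,c_{\bar h,n}\qquad(n\geq1).
  \end{equation}
  It also shows that the two primitives differ there by $x_h\log t_e+c_{h,0}-c_{\bar h,0}$. Summing these jumps along $\gamma_y$, we obtain
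  \[
    \Psi(x\cdot y)=t^{x\cdot y}\exp\sum_hy_hc_{h,0},
  \]
  where
  \[
    c_{h,0}=\sum_{h'\sim h}\Bigl(x_{h'}\log(p_h-p_{h'})+\sum_{n\geq1}\frac{b_{h',n}}{(p_h-p_{h'})^n}\Bigr).
  \]
  The logarithms contribute $\chi_{x\cdot y}$, and the other terms contribute $\eta_{x\cdot y}$.

  The $b_{h,n}$ are holomorphic in $(p,t)$, being contour integrals of $\omega_x$. Equation \eqref{eq:rec} determines their Taylor terms of degree $k+1$ in $t$ from those of degree at most $k$, using only polynomials in the $1/(p_h-p_{h'})$. The first step gives $b_{h,1}=t_e\kappa_{\bar h}(x)+O(|t|^2)$, and hence \eqref{eq:first}.
\end{proof}

We record two consequences of the formulas. If the cycles $x$ and $y$ have no vertex in common, then
\begin{equation}\label{eq:disjoint}
  \Psi(x\cdot y)=\exp\eta_{x\cdot y},
\end{equation}
so this function equals $1$ on $\cS$. If $x$ is a simple cycle which does not use $h$, then $\kappa_h(x)\neq0$ exactly when $x$ passes through the vertex of $h$.

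\section{Boundary of the eigenform locus: Sufficiency for genus four}\label{sec:four}

\paragraph{A dimension bound.}

The following proposition holds in any genus. Let $t_*$ be the product of the $t_e$ over the nonseparating edges, and put $\delta=3g-3-\binom g2$.

\begin{prop}\label{prop:dim}
  The set $W=(R\cup\cB)\cap U$ is a closed analytic subset of $U$, all of whose components have dimension at least $\delta$. Moreover, $\cB\cap U=W\cap\{t_*=0\}$.
\end{prop}

\begin{proof}
  Let $\mathbb T=\Hom(\bS(M),\C^*)$, and define a holomorphic map
  \[
    \Xi=(t,\psi)\colon U\to\C^E\times\mathbb T,\qquad\psi(a)=\chi_a\exp\eta_a.
  \]
  The equations $t^a\psi(a)=\zeta(a)$ for $a\in K$ define a translate $G$ of a subtorus of codimension $\binom g2$ in $(\C^*)^E\times\mathbb T$. We claim that $W=\Xi^{-1}(\overline G)$. As the target of $\Xi$ is smooth, this gives the dimension bound.

  Consider a point at which $t_e=0$ exactly for $e\in E'$. By the standard description of the closure of a subtorus \cite[Theorem~8.14]{BM1}, it lies in $\overline G$ if and only if
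  \begin{itemize}
  \item there are rational $\ell_e>0$, for $e\in E'$, with $\sum_{e\in E'}\ell_ea(e)=0$ for all $a\in K$, and
  \item $t^a\psi(a)=\zeta(a)$ for all $a\in K$ which vanish on $E'$.
  \end{itemize}
  If all edges of $E'$ are separating, these conditions reduce to \eqref{eq:RM}. Otherwise the form $\sum_{e\in E'}\ell_e(x\cdot y)(e)$ is nonzero. By the first condition it equals $\Tr(\lambda xy)$ for some $\lambda\in F^*$, so it is nondegenerate. The weights of $E'$ therefore span $F$, and the curve has geometric genus zero. The two conditions then say precisely that it lies in $\cB$.
\end{proof}

\begin{cor}\label{cor:dim}
  If $\cB$ has dimension less than $\delta$ at $X\in\cB$, then $X\in\partial R$.
\end{cor}

For $g=2,3,4,5$ we have $\delta=2,3,3,2$. In genus two every stratum has dimension at most one. In genus three only the trinodal strata have dimension three, and there $\cS(T)\neq\cS$ by \cite[Theorem~8.5]{BM1}. So the corollary recovers these two cases. In genus five it gives sufficiency wherever $\dim\cB\leq1$.

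For the rest of this section and the next, $g=4$. We use the following result, which is trivial for strata of dimension at most two.

\begin{theorem}[{\cite[Propositions~4.1 and 4.2]{BM2}}]\label{thm:BM2}
  If $\cS$ is an admissible stratum of genus four without separating nodes, then $\dim\cS(T)\leq2$ for every $T$.
\end{theorem}

\paragraph{Strata with separating nodes.}

Let $\cS$ be admissible with at least one separating node. Cutting a curve of $\cS$ at all separating nodes gives marked curves, which we call its \emph{pieces}. They are the vertices of a tree, and they give a decomposition $M=\bigoplus M_i$. The rank of $M_i$ is the arithmetic genus of the $i$th piece, which we simply call its genus.

Let $\Nsep\subset N$ be spanned by the $x\cdot y$ with $x$ and $y$ in different summands. Multiplication by a nonzero $x\in M_i$ is injective, so by \eqref{eq:rank},
\[
  4-\rank M_i\leq\rank\ev(\Nsep)\leq3\qquad\text{whenever }M_i\neq0.
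\]
Hence this rank is three, except possibly when there are just two pieces, both of genus two. We call $\cS$ \emph{special} if the rank is two.

Let $\pi$ be the map on $\cS$ which records the pieces of genus at least two, with their marked points forgotten and unstable components contracted.

\begin{lemma}\label{lem:pieces}
  The set $\pi(\cS(T))$ has dimension at most one if $\cS$ is special, and is finite otherwise.

  The fibers of $\pi$ have dimension at most two. If they have dimension two, then every piece of genus one is irreducible, and the tree of pieces, labelled by genus, is one of
  \[
    2-2,\qquad1-1-2,\qquad1-2-1,\qquad1-1-1-1,
  \]
  or the star with four vertices of genus one. In that case every piece of genus two is stable without its marked points.
\end{lemma}

\begin{proof}
  Each $X\in\cS(T)$ defines a character $a\mapsto\Psi(a)(X)$ of $N$. It is prescribed on $N\cap K$, and it is trivial on $\Nsep$ by \eqref{eq:disjoint}. Such characters form a variety of dimension at most $\rank\ev(N)-\rank\ev(\Nsep)$. This number is at most one in the special case and is zero otherwise.

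  On $N\cap\bS(M_i)$ the character is that of the stabilized $i$th piece. So we must check that a weighted stable curve of genus two or three, without separating nodes and with given dual graph, is determined up to finitely many choices by its character. In genus three, if no two nodes disconnect the curve, then the values on a basis of $N$ are local coordinates on the stratum or on its quotient by an involution \cite[Lemma~8.12]{BM1}. In the remaining cases, each component with moduli is a four-pointed sphere with two points glued. Its cross-ratio is $\Psi(x\cdot y)$, where $x$ is the loop and $y$ is a simple cycle through the other two points. This proves the first statement.

  A piece with $n$ marked points contributes at most $n-3$, $n-1$, or $n$ to the dimension of a fiber, according as its genus is zero, one, or larger. For positive genus, equality holds only if the piece is irreducible of genus one or is stable without its marked points. Suppose that there are $k_0$, $k_1$ and $k_2$ pieces of the three kinds. There are $2(k_0+k_1+k_2-1)$ marked points in all, so the fibers have dimension at most $k_1+2k_2-k_0-2$. This is $1$ if the positive genera are $1$ and $3$, and $2-k_0$ otherwise.
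\end{proof}

\paragraph{Proof that $\partial R=\cB$.}

By Theorem~\ref{thm:BM2} and Lemma~\ref{lem:pieces}, each $\cS(T)$ has dimension at most two, or at most three if $\cS$ is special.

Suppose first that $X\in\cS(T)$ with $\cS$ special, and let $e$ be the separating edge. The lattice $K\cap\Nsep$ has rank two. For $a$ in this lattice, $\Psi(a)=1$ on the whole divisor $\{t_e=0\}$, where the period matrix is block diagonal. In particular $\zeta(a)=1$. So $\Xi$ maps this divisor into the smooth variety defined by $\psi(a)=1$ for $a\in K\cap\Nsep$. That variety contains $\overline G$ with codimension four. Therefore every component of $W\cap\{t_e=0\}$ has dimension at least $8-4=4$. No such component lies in $\cB$, so $X\in\partial R$.

Now let $X\in\cB$ be arbitrary, and let $W_0$ be a component of $W$ through $X$. If $W_0\not\subset\cB$, then $R\cap W_0$ is dense in $W_0$. If $W_0\subset\cB$, then the points of special strata are dense in $W_0$, because $\dim W_0\geq3$. In both cases $X\in\partial R$. The reverse inclusion is contained in Proposition~\ref{prop:dim}.\qed

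\section{Limits of nonsingular curves in genus four}\label{sec:smooth}

The second half of Theorem~\ref{thm:four} rests on the following bound.

\begin{prop}\label{prop:sep}
  If a stratum $\cS$ of genus four has a separating node, then $\dim(\cS\cap\partial R^\circ)\leq1$.
\end{prop}

\begin{proof}
  We may assume that $\cS$ is admissible. By Lemma~\ref{lem:pieces}, it suffices to prove two things: that $\partial R^\circ$ contains no two-dimensional part of a fiber of $\pi$, and that it meets each fiber in a finite set if $\cS$ is special.

  Let $X\in\cS\cap\partial R^\circ$. All limits below are taken along a sequence in $R^\circ$ converging to $X$. By \eqref{eq:RM} and \eqref{eq:disjoint}, near $X$ on $R^\circ$ we have
  \begin{equation}\label{eq:etazero}
    \eta_a=0\quad\text{for }a\in K\cap\Nsep.
  \end{equation}
  Suppose that $e=\{h,\bar h\}$ is separating, with $x$ supported on the side of $h$ and $y$ on the other side. Then $\eta_{x\cdot y}$ vanishes on $\{t_e=0\}$, so it is divisible by $t_e$. By \eqref{eq:first},
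  \begin{equation}\label{eq:bridge}
    \eta_{x\cdot y}=-t_e\bigl(\kappa_h(x)\kappa_{\bar h}(y)+o(1)\bigr).
  \end{equation}
  The functional $\kappa_h$ is nonzero if $h$ lies on a piece of positive genus, since every vertex of such a piece lies on a simple cycle. If the piece is a stable curve of genus two, then $[\kappa_h]\in\mathbb P^1$ is the image of $p_h$ under its canonical map. This map is nonconstant on every component, so $[\kappa_h]$ determines $p_h$ up to finitely many choices.

  \medskip\noindent\emph{The trees $2-2$ and $1-1-2$.}
  Let $e=\{h,\bar h\}$ be the edge which cuts off a piece of genus two, with $\bar h$ on that piece. It gives a decomposition $M=M'\oplus M''$ into summands of rank two. By \eqref{eq:rank}, there is a nonzero $a\in K\cap(M'\cdot M'')$. As a tensor, $a$ has rank two, because $F$ has no zero divisors. By \eqref{eq:etazero} and \eqref{eq:bridge}, the point $([\kappa_h],[\kappa_{\bar h}])$ lies on the smooth curve of type $(1,1)$ in $\mathbb P^1\times\mathbb P^1$ defined by $a$. In a two-dimensional fiber, the position of $p_{\bar h}$ is therefore determined up to finitely many choices by the other modulus.

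  If $\cS$ is special, there are two independent tensors $a$, so $([\kappa_h],[\kappa_{\bar h}])$ lies in a finite set. A piece of genus two with one marked point contributes to the dimension of the fiber only if it is stable without that point. Hence the intersection with each fiber is finite.

  \medskip\noindent\emph{The tree $1-2-1$.}
  Let $x_1,x_2$ be the loops of the outer pieces, and let $V$ be the rational homology of the graph of the middle piece. Let $h_1,h_2$ be the half-edges of the separating edges $e_1,e_2$ on the middle piece. The three-dimensional space $\ev(\Nsep)\otimes\Q$ equals both $\Q x_1x_2\oplus x_1V$ and $\Q x_1x_2\oplus x_2V$. So there are $A\in\mathrm{GL}(V)$ and $c\in V^*$ with $x_2y=x_1A(y)+c(y)x_1x_2$ for $y\in V$. By \eqref{eq:etazero},
  \[
    \eta_{x_2\cdot y}=\eta_{x_1\cdot A(y)}+c(y)\,\eta_{x_1\cdot x_2}.
  \]
  The last term is divisible by $t_{e_1}t_{e_2}$. Now \eqref{eq:bridge} gives $[\kappa_{h_2}]=[\kappa_{h_1}\circ A]$, so $p_{h_1}$ determines $p_{h_2}$ up to finitely many choices.

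  \medskip\noindent\emph{Four irreducible pieces of genus one.}
  Here $\cS$ is an irreducible surface, and we need one nontrivial equation on it. Let $x_1,\ldots,x_4$ be the loops, and write $\eta_{ij}=\eta_{x_i\cdot x_j}$. This function is divisible by the product of the $t_e$ along the path from $i$ to $j$ in the tree. If $i$ and $j$ are adjacent, the quotient is a unit.

  Suppose that the path is $i-j-k$, with half-edges $h,h'$ on the piece $j$ and opposite half-edges $\bar h,\bar h'$. Two steps of \eqref{eq:rec} show that the coefficient of the product of the two plumbing parameters in $\eta_{ik}$ is $\kappa_{\bar h}(x_i)\kappa_{\bar h'}(x_k)/(p_h-p_{h'})^2$. Hence
  \[
    \frac{\eta_{ik}}{\eta_{ij}\eta_{jk}}\longrightarrow\frac1{(p_h-p_{h'})^2\kappa_h(x_j)\kappa_{h'}(x_j)}=:\wp_{ijk}.
  \]
  This expression is M\"obius invariant. In a coordinate on the piece $j$ for which the form $x_j$ is $dz/z$, it equals $p_hp_{h'}/(p_h-p_{h'})^2$.

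  By \eqref{eq:etazero}, the vector $(\eta_{ij})$ lies in the three-dimensional space $\Hom(\ev(\Nsep),\C)$. For each $i$, the three entries $\eta_{ij}$ with $j\neq i$ are linear coordinates on this space. If $i$ is a leaf with neighbor $i'$, then $\eta_{ij}/\eta_{ii'}\to0$ for $j\neq i,i'$. Number the pieces so that $1$ is a leaf adjacent to $2$. Then $(\eta_{ij})/\eta_{12}$ converges to the vector $(\theta_{ij})$ of this space with $(\theta_{12},\theta_{13},\theta_{14})=(1,0,0)$, which depends only on the weights. Applying the same argument to any leaf $i$ gives $\theta_{ii'}\neq0$, and $\theta_{ij}=0$ for $j\neq i,i'$.

  For the chain $1-2-3-4$ we have $\theta_{24}=0$. So $\eta_{24}=c\,\eta_{13}+c'\eta_{14}$, with constants depending only on the weights. Dividing by $\eta_{12}\eta_{23}$ and passing to the limit gives
  \[
    \theta_{34}\,\wp_{234}=c\,\wp_{123}.
  \]
  This equation is nontrivial, since the two sides depend on the moduli of different pieces and the left side is nonconstant.

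  For the star with center $2$ we have $\theta_{34}=0$, so $\eta_{34}=c\,\eta_{13}+c'\eta_{14}$. Dividing by $\eta_{12}^2$ gives
  \[
    \theta_{23}\theta_{24}\,\wp_{324}=c\,\theta_{23}\,\wp_{123}+c'\theta_{24}\,\wp_{124}.
  \]
  Only the left side has a pole when the attaching points of the pieces $3$ and $4$ collide, so this equation is nontrivial as well.
\end{proof}

\paragraph{End of the proof of Theorem~\ref{thm:four}.}

Near a curve without separating nodes, $R$ and $R^\circ$ agree. So $\cB^\circ\subset\partial R^\circ$ by \S\ref{sec:four}, and therefore $\overline{\cB^\circ}\subset\partial R^\circ$.

Conversely, the closure of $R^\circ$ in a chart $U$ is the union of those components of $W$ on which no $t_e$ vanishes identically. They have dimension at least three, and $\partial R^\circ$ is cut out of them by $t_*=0$. So every component of $\partial R^\circ$ has dimension at least two. By Proposition~\ref{prop:sep}, the curves without separating nodes are dense in each of them, and these curves lie in $\cB^\circ$.\qed

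\begin{remark}
  The two boundaries differ for some cusp in every quartic field. Take a chain of four irreducible pieces of genus one whose loops $x_i$ are orthogonal for the trace form, and let $T=0$. The stratum is admissible and $N=\Nsep$, so $\cS(0)=\cS$. This surface lies in $\partial R$, but meets $\partial R^\circ$ in at most a curve.
\end{remark}

\section{Failure of sufficiency in higher genus}\label{sec:fail}

In this section, we prove Theorem~\ref{thm:fail}.

\paragraph{The obstruction.}

\begin{prop}\label{prop:obstruction}
  Let $\cS$ be a stratum without separating nodes. Suppose that there is an edge $e_0$ with $\ell_{e_0}<\ell_e$ for all $e\neq e_0$ and all $\ell\in D(\cS)$. Suppose also that $K$ contains an element
  \[
    a=\sum_jm_j\,x_j\cdot y_j,\qquad m_j\in\Z,\quad m_1\neq0,
  \]
  where $x_j$ and $y_j$ are vertex-disjoint simple cycles for each $j$, and where $e_0$ joins a vertex of $x_j$ to a vertex of $y_j$ only for $j=1$, and does so for $j=1$. Then no form $p_\iota(X)$ with $X\in\cS$ is a limit of eigenforms for an order in $F$.
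\end{prop}

\begin{proof}
  The residues of a stable form determine its weights up to an element of $F^*$ and an automorphism of $F$. Neither changes the hypotheses. So it is enough to show that $X\notin\partial R$ for every $T$.

  If $X\in\partial R$, there is a holomorphic arc through $X$ whose other points lie in $R$, and these are nonsingular curves. Let $\ell_e>0$ be the order of vanishing of $t_e$ along the arc. By \eqref{eq:RM} and Proposition~\ref{prop:expansion}, $\ell\in D(\cS)$. By \eqref{eq:disjoint}, $\Psi(a)=\exp\eta_a$. In \eqref{eq:first}, only the term $j=1$ contributes to the coefficient of $t_{e_0}$ in $\eta_a$, and its contribution vanishes nowhere on $\cS$. Every other monomial in $t$ has order greater than $\ell_{e_0}$ along the arc. Hence $\Psi(a)$ is not constant along the arc, contrary to \eqref{eq:RM}.
\end{proof}

\paragraph{Plane graphs.}

Let $\Gamma$ be a connected graph on the sphere without separating edges, in which two faces share at most one edge. We identify its $g+1$ faces with their oriented boundaries. These generate $H_1(\Gamma;\Z)$, with the single relation that their sum is zero. The products $x\cdot y$ of pairs of distinct faces form a basis of $\bS(M)$. We call two faces \emph{adjacent} if they share an edge, and denote that edge by $x|y$.

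The products of nonadjacent faces form a basis of $N$. A symmetric bilinear form $Q$ equals $Q_\ell$ for some $\ell\in\R^E$ if and only if it vanishes on nonadjacent pairs, and then
\begin{equation}\label{eq:lengths}
  \ell_{x|y}=-Q(x,y).
\end{equation}

\paragraph{The graph.}

Fix $g\geq5$. Begin with the trivalent graph on the sphere with faces $x_1,\ldots,x_{g-1},\xi,\xi'$, in which $x_i$ is adjacent to $x_{i+1}$, and $\xi,\xi'$ are adjacent to each other and to every $x_i$. Thus the $x_i$ form a row with a triangle at each end, with $\xi$ above it and $\xi'$ below it. Let $\Gamma$ be obtained by contracting the edges $x_1|x_2$ and $x_1|\xi'$.

Now $x_1$ is a loop at a vertex of valence five, and all other vertices are trivalent. So the stratum has dimension two. The cycles $x_i$ and $x_j$ are simple, and they are vertex-disjoint if $j\geq i+2$. Let $N_0$ be the span of these products $x_i\cdot x_j$. Then
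\[
  N=N_0\oplus\Z\,x_1\cdot x_2\oplus\Z\,x_1\cdot\xi'.
\]
The edge $e_0=x_3|\xi$ joins $x_2$ to $x_4$, and neither of its ends lies on $x_1$.

\paragraph{A model by rational functions.}

Put $\lambda_1=1$, $\lambda_3=1/3$, and $\lambda_i=1/2$ for all other $i\leq g-1$. Let $z_0=0$, and define distinct positive rationals $z_1,\ldots,z_{g-1}$ by
\[
  \frac1{z_{g-1}}=2^{g-1}(\lambda_{g-1}+2^{g+1}),\qquad\frac1{z_i}-\frac1{z_{i+1}}=2^i\lambda_i\quad(1\leq i\leq g-2).
\]
Let $P=\prod_{i=0}^{g-1}(z-z_i)$. Put $\epsilon_i=1/(z-z_i)$ for $0\leq i\leq g-1$, and $\epsilon_g=0$. We identify the faces with rational functions by
\[
  x_i=2^{-i}(\epsilon_i-\epsilon_{i+1}),\qquad\xi=\epsilon_0,\qquad\xi'=-\xi-\sum_ix_i.
\]
This identifies $H_1(\Gamma;\Z)$ with the lattice
\begin{equation}\label{eq:lattice}
  M=\bigoplus_{i=0}^{g-1}\Z\,2^{-i}\epsilon_i\ \subset\ P^{-1}\Q[z]_{\leq g-1}.
\end{equation}

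For $j\geq i+2$, the function $x_ix_j$ has at most simple poles, all among $z_1,\ldots,z_{g-1}$, and it is $O(z^{-3})$ at infinity. Such functions form a space of dimension $g-3$, so $x_1x_3,\ldots,x_1x_{g-1}$ are a basis of it. Therefore
\begin{equation}\label{eq:relation}
  x_ix_j\in x_1\cdot\operatorname{span}_\Q(x_3,\ldots,x_{g-1})\qquad(j\geq i+2),
\end{equation}
where the product is that of rational functions.

For $H\in P^{-2}\R[z]_{\leq2g-2}$ and $i<g$, let $[H]_i$ be the coefficient of $(z-z_i)^{-2}$ at $z_i$. Let $[H]_g=\lim_{z\to\infty}z^2H$. Define
\[
  \phi(H)=\Res_0H+\sum_{1\leq i\leq g,\ i\neq2}4^i\,[H]_i,\qquad Q(x,y)=\phi(xy).
\]
We compute $Q(x_1,x_1)=1$, $Q(x_2,x_2)=4$, and $Q(x_i,x_i)=5$ for $i\geq3$. For $i\geq2$ we have $Q(x_i,x_{i+1})=-2$, and $Q$ vanishes on all other pairs of distinct $x_i$. Also $Q(\xi,\xi)=4^g$, and the choice of the $z_i$ gives $Q(x_i,\xi)=-\lambda_i$.

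The sums $\sigma_i=\sum_jQ(x_i,x_j)$ are $1,2,1,\ldots,1,3$. So $Q(x_1,\xi')=\lambda_1-\sigma_1=0$, and $Q$ vanishes on all nonadjacent pairs. By \eqref{eq:lengths}, $Q=Q_\ell$ with
\[
  \ell_{x_i|\xi}=\lambda_i,\qquad\ell_{\xi|\xi'}=4^g-\sum_i\lambda_i,
\]
and, for $i\geq2$,
\[
  \ell_{x_i|\xi'}=\sigma_i-\lambda_i,\qquad\ell_{x_i|x_{i+1}}=2.
\]
Thus $\ell_{e_0}=1/3$, and all other lengths are at least $1/2$. In particular, $Q$ is positive definite.

\begin{lemma}\label{lem:open}
  There is a nonempty open cone $\Omega$ of real polynomials of degree $g$, each prime to $P$ and with $g$ distinct real roots, with the following property. Let $f\in\Omega$ be rational and irreducible, and embed $M$ in $F=\Q[z]/(f)$ by evaluation. Then the resulting weighted stratum $\cS$ is admissible, $\cS(0)=\cS$, and $\cS$ satisfies the hypotheses of Proposition~\ref{prop:obstruction}.
\end{lemma}

\begin{proof}
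  We first construct one polynomial by Gauss quadrature. The functional $\phi'(H)=\phi(H/P^2)$ on $\R[z]_{\leq2g-2}$ is positive on nonzero squares. The polynomials $f\in\R[z]_{\leq g}$ with $\phi'(f\,\R[z]_{\leq g-2})=0$ form a space of dimension at least two. If such an $f$ vanishes at $z_i$, then $f/(z-z_i)$ is orthogonal to the hyperplane $(z-z_i)\R[z]_{\leq g-2}$ of $\R[z]_{\leq g-1}$. So these $f$ form a line, and likewise so do those of degree less than $g$. We may thus choose $f^*$ in this space which has degree $g$ and is prime to $P$. Then $\phi$ descends to $\R[z]/(f^*)$, where it is positive on nonzero squares. It follows that this algebra is $\R^g$, so $f^*$ has distinct real roots.

  For $f$ near $f^*$, evaluation identifies $M\otimes\R$ with $\R[z]/(f)$. The function $x_1$ is a unit in this algebra, since it has no finite zeros. Define a functional $\phi_f$ by
  \[
    \phi_f(x_1y)=Q(x_1,y)\qquad(y\in M\otimes\R).
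  \]
  By \eqref{eq:relation}, $\phi_f$ annihilates the products of nonadjacent faces. So $\phi_f(xy)=Q_{\ell(f)}(x,y)$ for some $\ell(f)\in\R^E$. This vector is continuous in $f$, and $\ell(f^*)=\ell$. Let $\Omega$ be the cone over a neighborhood of $f^*$ on which $\ell(f)$ is positive and $e_0$ is the unique shortest edge.

  Now let $f\in\Omega$ be rational and irreducible. Then $\ell(f)\in D(\cS)$, so $\cS$ is admissible. By \eqref{eq:relation}, the span of $\ev(N_0)$ has basis $x_1x_3,\ldots,x_1x_{g-1}$. The elements $x_1x_2$ and $x_1\xi'$ are independent modulo this span. (The same use of a loop occurs in \cite[Proposition~3.8]{BM2}.) This has two consequences. First, $\ev(N)$ has rank $g-1$, so $D(\cS)$ is the ray through $\ell(f)$. Second, $K\cap N\subset N_0$, so $\cS(0)=\cS$ by \eqref{eq:disjoint}.

  Finally, \eqref{eq:relation} gives $c_j\in\Q$ such that a positive multiple of
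  \[
    x_2\cdot x_4-\sum_{j\geq3}c_j\,x_1\cdot x_j
  \]
  lies in $K$. This is the element required in Proposition~\ref{prop:obstruction}.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:fail}.}

The primitive elements of a totally real field $F$ are dense in $F\otimes\R=\R^g$. So one of them has a multiple of its minimal polynomial in $\Omega$. The first statement follows from Lemma~\ref{lem:open} and Proposition~\ref{prop:obstruction}, with $\cI=M^\vee$.

For the second statement we use the tail estimate of \cite[Theorem~5]{BSW}. It implies that only $o(B^{g+1})$ integer polynomials of degree at most $g$, with coefficients bounded by $B$, have discriminant $\Delta(f)$ divisible by the square of a prime $p>\sqrt B$. The usual squarefree sieve then gives the following; compare the remark on local conditions after Theorem~6 there. Given a finite set $\Sigma'$ of primes and nonempty open sets $\Omega_p\subset\Z_p[z]_{\leq g}$ for $p\in\Sigma'$, there is an integer polynomial $f\in\Omega$ which lies in each $\Omega_p$ and has $p^2\nmid\Delta(f)$ for all $p\notin\Sigma'$.

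Let $\Sigma$ consist of $2$ and the primes dividing a numerator or denominator of some $z_i-z_j$ with $i\neq j$. Choose a further prime $q$, and let $\Sigma'=\Sigma\cup\{q\}$. At $q$, we require $f$ to be irreducible of degree $g$ modulo $q$. At $p\in\Sigma$, we require $f$ to be $p$-adically close to a fixed integral multiple of $P$. Then $F=\Q(\alpha)$, with $f(\alpha)=0$, is totally real of degree $g$. By \eqref{eq:lattice}, the lattice $P(\alpha)M$ is spanned by the values $L_i(\alpha)$ of the polynomials $L_i=2^{-i}P/(z-z_i)$. We check at each prime that it is preserved by the ring of integers.

If $p\notin\Sigma$, the $L_i$ are a basis of $\Z_p[z]_{\leq g-1}$. The lattice spanned by $1,\alpha,\ldots,\alpha^{g-1}$ is a module over the order attached to the binary form $f$, which has discriminant $\Delta(f)$ \cite{Woo}. This order is maximal at $p$, since $p^2\nmid\Delta(f)$.

If $p\in\Sigma$, then $f$ has roots $\alpha_j\in\Q_p$ close to the $z_j$, so $F\otimes\Q_p=\Q_p^g$. The matrix $(L_i(\alpha_j))$ is close to the invertible diagonal matrix $(L_i(z_j))$. Their rows therefore span the same lattice, and this lattice is preserved by $\Z_p^g$.

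Thus $M$ and $\cI$ are fractional ideals of the ring of integers. The prime $q$ is inert in $F$. We may choose it to split completely in any given finite set of fields, so infinitely many fields arise.\qed

\begin{example}
  Here is an explicit quintic example, on a different graph. Let $M$ have basis $y_1,\ldots,y_5$, and let $\alpha$ send these vectors to
  \[
    y_2,\qquad y_1+y_2+y_3,\qquad2y_2-y_3+3y_4,\qquad y_3+y_5,\qquad y_4.
  \]
  It is self-adjoint for the diagonal form $Q_0$ with entries $3,3,6,2,2$. Its characteristic polynomial $z^5-8z^3+2z^2+7z+1$ is irreducible modulo $7$ and has squarefree discriminant $3658237$. So $M$ is a fractional ideal of the ring of integers of the totally real field $F=\Q(\alpha)$.

  Take a cube whose side faces are $y_1,y_2,y_4,y_5$ in cyclic order, with top $\xi=y_2+y_3+y_4$ and bottom $\xi'=-\xi-y_1-y_2-y_4-y_5$. Contract the edges $y_2|y_4$ and $y_5|y_1$. The form $Q(x,y)=Q_0((41-16\alpha)x,y)$ vanishes on nonadjacent pairs. It gives lengths $48$ and $32$ to $y_1|y_2$ and $y_4|y_5$. The edges of $\xi$ along $y_1,y_2,y_4,y_5$ have lengths $48,21,14,32$, and those of $\xi'$ have lengths $27,6,36,18$.

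  Since $y_2=\alpha y_1$ and $y_4=\alpha y_5$, the element $a=y_1\cdot y_4-y_2\cdot y_5$ lies in $K$. The four nonadjacent pairs of side faces have products spanning $y_1y_5\langle1,\alpha,\alpha^2\rangle$. This space does not contain $\xi\xi'$, because $Q_0$ vanishes on those four pairs while $Q_0(\xi,\xi')=-16$. So $D(\cS)$ is a ray, $K\cap N=\Z a$, and $\cS(0)=\cS$. The shortest edge $y_2|\xi'$ joins $y_1$ to $y_4$, so Proposition~\ref{prop:obstruction} applies.
\end{example}

\section{Boundary of the eigenform locus in arbitrary genus}\label{sec:all}

We now give the precise form of Theorem~\ref{thm:rough}. Fix the dual graph $\Gamma$ of a stable curve of geometric genus zero and arithmetic genus $g$. Let $\cP_\Gamma$ be the affine variety of triples $(p,u,\omega)$, where $p=(p_h)$ is a collection of complex numbers which are distinct at each vertex, $u\in\C^E$ has $u_e\neq0$ for every nonseparating edge, and $\omega\in H_1(\Gamma;\C)^g$.

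\begin{theorem}\label{thm:criterion}
  There are finitely many relatively open rational polyhedral cones $C_\nu\subset\R_{>0}^E$ and locally closed subvarieties $Y_\nu\subset\cP_\Gamma$, depending only on $\Gamma$, with the following property.

  Consider any cusp $(\cI,T)$ of any order in a totally real field of degree $g$. Let $X\in\cS$ be an $\cI$-weighted curve with dual graph $\Gamma$, nodes $p$, and eigenforms $\omega=(\omega_1,\ldots,\omega_g)$. Then $X\in\partial R$ if and only if for some $\nu$
  \begin{enumerate}
  \item[(i)] $D(\cS)\cap C_\nu\neq\emptyset$, and
  \item[(ii)] there is a $u$ with $(p,u,\omega)\in Y_\nu$ and $\chi_a(p)\,u^a=\zeta(a)$ for all $a\in K$.
  \end{enumerate}
  The same statement holds for $\partial R^\circ$ if all $u_e$ are required to be nonzero.
\end{theorem}

The equations in (ii) can be solved for $u$ exactly when $X\in\cS(T)$. So the conditions of Bainbridge and M\"oller correspond to the list with the single entry $(\R_{>0}^E,\cP_\Gamma)$.

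\paragraph{Elimination.}

By a \emph{cell} we mean a product $Y\times C$ of an irreducible affine variety and a nonempty, relatively open, rational polyhedral cone in $\R_{>0}^E$. Let $C^\vee$ be the monoid of integral linear forms on the span of $C$ which are nonnegative on $C$. It is finitely generated, and its nonzero elements are positive on $C$. We consider series
\[
  G=\sum_{m\in C^\vee}G_m\,y^m,\qquad G_m\in\C[Y][[w_1,\ldots,w_n]].
\]
For $\ell\in C$, only finitely many $m\in C^\vee$ have $m(\ell)$ below a given bound. So such series can be restricted to any cell contained in $Y\times C$. They can also be specialized at a point $(b,\ell)$ with $\ell$ rational, by evaluating the coefficients at $b$ and replacing $y^m$ by $\tau^{m(\ell)}$.

Let $\mathfrak m$ be the set of formal Puiseux series in $\tau$ of positive order, including zero. We call a system of such series \emph{solvable at} $(b,\ell)$ if its specialization has a common zero $w\in\mathfrak m^n$.

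\begin{lemma}\label{lem:elim}
  Given finitely many such series, $Y\times C$ is a finite disjoint union of cells, on each of which the system is solvable either at all points with $\ell$ rational or at none.
\end{lemma}

\begin{proof}
  We use induction on $(n,\dim C,\dim Y)$, ordered lexicographically. If all the series vanish, the system is always solvable. Otherwise let $G$ be a nonzero series in the system.

  By Dickson's lemma, there are $m_1,\ldots,m_k$ in the support of $G$ such that the support lies in $\bigcup_i(m_i+C^\vee)$. The hyperplanes $m_i=m_j$ cut $C$ into finitely many relatively open cones. Those of smaller dimension are covered by induction. On each of the others, one $m_i$ is strictly smallest. After restricting to that cone and dividing by $y^{m_i}$, we may assume that $G_0\neq0$.

  Let $d$ be the order of $G_0$ in $w$. After a linear change of the $w_i$ with constant coefficients, the coefficient $c\in\C[Y]$ of $w_n^d$ in $G_0$ is nonzero. (If $n=0$, take $d=0$ and $c=G_0$.) The zero set of $c$ is a finite disjoint union of irreducible affine varieties of smaller dimension, which are covered by induction. So we may assume that $c$ is a unit. If $d=0$, the system is nowhere solvable.

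  Suppose $d>0$, and let $A=\C[Y][[C^\vee]][[w_1,\ldots,w_{n-1}]]$. This ring is complete with respect to the ideal $I$ of series without constant term. Modulo $I$, the series $G\in A[[w_n]]$ is $w_n^d$ times a unit. By Weierstrass preparation, we may replace $G$ by a monic polynomial $H\in A[w_n]$ with $H\equiv w_n^d$ modulo $I$. By Weierstrass division, we may replace the other series by polynomials $H_j\in A[w_n]$.

  Specialize at $(b,\ell)$ and at any $(w_1,\ldots,w_{n-1})\in\mathfrak m^{n-1}$. The Puiseux field is algebraically closed, and all roots of $H$ lie in $\mathfrak m$. The $H_j$ share a root with $H$ if and only if the norm of $\sum_js_jH_j$ from $A[w_n]/(H)$ to $A$ specializes to zero as a polynomial in the indeterminates $s_j$. The coefficients of this norm are finitely many elements of $A$. We have therefore obtained an equivalent system in $n-1$ unknowns, and the induction is complete.
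\end{proof}

\paragraph{Proof of Theorem~\ref{thm:criterion}.}

For each vertex of $\Gamma$, choose once and for all the three points to be kept fixed in the plumbing coordinates. Consider formal arcs through $X$ of the form
\begin{equation}\label{eq:arc}
  p(\tau)=p+\sigma(\tau),\qquad t_e(\tau)=u_e\,\tau^{\ell_e}\exp v_e(\tau).
\end{equation}
Here $\ell\in\Q_{>0}^E$, the entries of $\sigma$ and $v$ lie in $\mathfrak m$, and $\sigma$ vanishes at the fixed points. We allow $u_e=0$ only at separating edges.

We claim that $X\in\partial R$ if and only if some such arc satisfies \eqref{eq:RM}. If $X\in\partial R$, the curve selection lemma gives a convergent arc. Conversely, suppose that a formal arc is given. Restrict to the subspace of $U$ on which $t_e=0$ for those $e$ with $u_e=0$. Clear denominators in \eqref{eq:RM} for $a$ in a basis of $K$. If $X\notin\partial R$, the product of the remaining $t_e$ vanishes on the resulting analytic set near $X$. By the analytic Nullstellensatz, a power of this product lies in the ideal of the equations. This is impossible, as the product is nonzero along the arc. The same proof applies to $\partial R^\circ$, with all $u_e\neq0$.

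Introduce variables $y_e$, and let
\[
  G^a=\sum_ea(e)v_e+\log\frac{\chi_a(p+\sigma)}{\chi_a(p)}+\eta_a\bigl(p+\sigma,(u_ey_e\exp v_e)_e\bigr).
\]
This is a power series in $(\sigma,v,y)$ without constant term. It is additive in $a$, so it extends linearly to $\bS(M)\otimes\C$. By Proposition~\ref{prop:expansion}, the arc \eqref{eq:arc} satisfies \eqref{eq:RM} if and only if, for all $a\in K$,
\[
  \sum_e\ell_ea(e)=0,\qquad\chi_a(p)u^a=\zeta(a),\qquad G^a\big|_{y_e=\tau^{\ell_e}}=0.
\]
The first condition says that $\ell\in D(\cS)$, and the second is the equation in (ii). By linearity, it is enough to impose the third for $a=\omega_i\cdot\omega_j$ with $i<j$.

By Proposition~\ref{prop:expansion}, the coefficients of the series $G^{\omega_i\cdot\omega_j}$ are regular functions of $(p,u,\omega)\in\cP_\Gamma$. As such, these series depend only on $\Gamma$. Apply Lemma~\ref{lem:elim} to them, on the cell $\cP_\Gamma\times\R_{>0}^E$ and with unknowns $w=(\sigma,v)$. Let $Y_\nu\times C_\nu$ be the cells on which the system is solvable. Since $D(\cS)\cap C_\nu$ contains a rational point whenever it is nonempty, the required arc exists if and only if (i) and (ii) hold for some $\nu$.\qed

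\end{document}
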